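\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HC}{HC}

\title{The Chern--Connes Character under Connes--Landi Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Connes--Landi deformation preserves the character of a finitely summable spectral triple as a class in periodic cyclic cohomology, confirming a conjecture of Yamashita. For even triples we find the exact growth of eigenvalues which forces the obstruction to vanish in a given degree, and we show that finite summability cannot be weakened.
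\end{abstract}

\maketitle

\section{Introduction}

Suppose that a torus $\T^N$ acts on a spectral triple $(\A,H,D)$ through unitaries commuting with $D$. Given a real skew-symmetric form $\theta$ on $\R^N$, the construction of Connes and Landi \cite{CL} changes the product of two elements of weights $g,g'\in\Z^N$ into
\[
a *_\theta b=e^{\pi i\theta(g,g')}ab,
\]
and represents the new algebra $\A_\theta$ on $H$ so that $(\A_\theta,H,D)$ is again a spectral triple. Rieffel \cite{Ri} showed that the $K$-groups of the $C^*$-completion do not depend on $\theta$. A natural isomorphism $\HP^*(\A)\to\HP^*(\A_\theta)$ was constructed by Yamashita \cite{Y1} for $N=2$ and by Neshveyev \cite{Ne} in general.

Individual cocycles do depend on $\theta$. For $N=2$, the deformation of an invariant cyclic cocycle $\phi$ corresponds to $\phi+\theta\, i_{\delta_1}i_{\delta_2}\phi$, where $i_{\delta_j}$ is the contraction with a generator of the action \cite[Theorem 2]{Y1}. Formulas of this kind were later derived from the Gauss--Manin connection \cite{Y3,Yas,CY}. When $\phi$ is the character $\ch_D$ of an even regular triple, Yamashita used the integrality of the index to prove that the second term pairs trivially with $K_0$. Hence the index map survives the deformation \cite[Theorem 3]{Y1}. This has also been explained by a $KK$-equivalence, by Higson (see \cite{Y1}) and Sangha \cite{Sa}, and it has been extended to cocycles on discrete groups satisfying the Baum--Connes conjecture with coefficients \cite{Y2}.

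It is natural to ask whether the character itself survives. In the remark following his Theorem 3, Yamashita conjectured that $i_{\delta_1}i_{\delta_2}\ch_D$ is zero in $\HP^0(\A)$. To our knowledge this has remained open. The obvious primitive, obtained by inserting a generator of the unitary representation into the trace, need not converge, because the hypotheses do not compare the size of that generator with the size of $D$.

Write $\mu_1\le\mu_2\le\cdots$ for the eigenvalues of $|D|$, and $\tau_n$ for the character in degree $n$. We prove that 1) for $k\ge2$, every $k$-fold contraction of $\tau_n$ is a cyclic coboundary as soon as
\[
\sum_j j^{1/(k-1)}\mu_j^{-n-1}<\infty,
\]
which settles the conjecture (Theorem \ref{thm:vanishing}); 2) deformation preserves the character of every finitely summable equivariant triple in $\HP^*$, for any $N$, in either parity and without regularity, and there is an analogue for the JLO cocycle (Theorem \ref{thm:invariance}); 3) for even triples the conditions on the eigenvalues in both results are the best possible (Theorems \ref{thm:degree} and \ref{thm:necessity}). For example, the character of a $p$-summable triple exists in degrees $n+1\ge p$, while the exact range in which $i_{\delta_1}i_{\delta_2}\tau_n$ must be a coboundary is $n+1\ge2p$. For $k=1$ the vanishing fails even in $\HP^*$ (Remark \ref{rmk:one}).

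The proof rests on an isoperimetric inequality. Summability says that $D$ has small eigenvalues at only a few weights. Since a few lattice points cannot enclose a large volume, a constant form of degree at least two on $\R^N$ has a primitive which is small at those weights. The duality between primitives and isoperimetric inequalities is well known; see Block--Weinberger \cite{BW}, Sikorav \cite{Si} and Nowak--\v{S}pakula \cite{NS}. Here we apply it with a weight function made from the spectrum of $D$.

\section{Preliminaries}

Let $\A$ be a Fr\'echet algebra, possibly without unit, with a smooth action $\sigma$ of $\T^N=\R^N/\Z^N$. Put $\br{x}=1+|x|$, so that $\br{x+y}\le\br{x}\br{y}$. Each $a\in\A$ is the sum of its homogeneous components $a_g$, $g\in\Z^N$. For every continuous seminorm $\nu$ and every $s$, the seminorm $\sum_g\br{g}^s\nu(a_g)$ is continuous. We normalize the generators of the action by $\delta_i(a_g)=g_ia_g$.

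\begin{dfn}
An \emph{equivariant spectral triple} consists of a representation of $\A$ on a Hilbert space $H$, a selfadjoint operator $D$ with compact resolvent, and a strongly continuous unitary representation of $\T^N$ which implements $\sigma$ and commutes with $D$. We require that $\A$ preserve the domain of $D$ and that $\norm{a}_D=\norm{a}+\norm{[D,a]}$ be a continuous seminorm. In the even case there is a grading $\gamma$ for which $D$ is odd while $\A$ and $\T^N$ are even. In the odd case we put $\gamma=1$. The triple is \emph{$p$-summable} if $\Tr(1+D^2)^{-p/2}<\infty$.
\end{dfn}

This covers the triples whose character is studied in \cite{Y1}. Let $P_x$ be the projection onto the weight space of $x\in\Z^N$. We identify a function $f$ on $\Z^N$ with the operator $\sum f(x)P_x$. The deformed representation is given by
\[
a^{(\theta)}P_y=e^{\pi i\theta(y+g,y)}aP_y\qquad(a\text{ of weight }g).
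\]
As $\|a^{(\theta)}\|_D\le\sum_g\norm{a_g}_D$, the triple $(\A_\theta,H,D)$ is again equivariant.

Let $\B$ be the Banach algebra of bounded operators which commute with $\gamma$, preserve the domain of $D$ and have $\norm{\cdot}_D$ finite. Whenever $F=D|D|^{-1}$ occurs, we assume that $D$ is invertible. This is arranged as usual by passing to $\left(\begin{smallmatrix}D&1\\1&-D\end{smallmatrix}\right)$ and $a\oplus0$, which affects none of our summability conditions.

For cyclic cohomology we refer to \cite{Co,Lo}. Cochains on Fr\'echet algebras are continuous. We compute $\HC^*$ with cyclic cochains, and $\HP^*$ with finitely supported normalized $(b,B)$-cochains, after adjoining a unit. A cyclic cochain is extended by zero whenever one argument is the adjoined unit. We shall use Rinehart's formula \cite[4.1.8]{Lo}: the action of a derivation $\Delta$ on normalized chains equals $[b+B,\iota_\Delta]$. Here $\iota_\Delta$ vanishes in degree $0$, and otherwise $\iota_\Delta(a_0\otimes\dots\otimes a_m)$ is a signed sum of $\Delta(a_m)a_0\otimes a_1\otimes\dots\otimes a_{m-1}$ and at most $m^2$ further tensors. Each of these is obtained by applying $\Delta$ to one entry, permuting cyclically, and putting $1$ in front. With $I=[0,1]$, it follows that a cocycle $\phi$ on an algebra $\mathcal C$ satisfies
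\begin{equation}\label{eq:homotopy}
\ev_1^*\phi-\ev_0^*\phi=(b+B)\int_0^1(\ev_t^*\phi)\circ\iota_{\partial_t}\,dt\qquad\text{on }C^\infty(I,\mathcal C).
\end{equation}

Let $n$ have the parity of the triple, and suppose that the commutators $[F,a]$ lie in the Schatten class $L^{n+1}$. Connes's cycle $(\Omega,d,\int)$ of operator forms has $da=[F,a]$ and $\int\zeta=\frac12\Tr(\gamma F\,d\zeta)$ for $\zeta\in\Omega^n$ \cite[IV.1]{Co}. Its character is
\[
\tau_n(a_0,\dots,a_n)=\tfrac12\Tr(\gamma F[F,a_0]\cdots[F,a_n]).
\]
A universal nonzero multiple of $\tau_n$ represents $\ch_D\in\HP^*(\A)$. We write $\ch^\theta_D$ for the character of the deformed triple.

For a vector space $V$, we extend $\int$ to a closed graded trace $\Omega\otimes\Lambda V\to\Lambda V$ on the graded tensor product, which is zero outside $\Omega^n\otimes\Lambda V$.

\begin{dfn}
Let $\epsilon_1,\dots,\epsilon_N$ be the basis of $V=\C^N$, and put $\nabla a=da+\sum_i\delta_i(a)\otimes\epsilon_i$. Regarding a constant $k$-form $\omega$ on $\R^N$ as a functional on $\Lambda^k\C^N$, we define
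\[
i_\omega\tau_n(a_0,\dots,a_{n+k})=\omega\Big(\int a_0\nabla a_1\cdots\nabla a_{n+k}\Big).
\]
\end{dfn}

For the volume form in the first $k$ coordinates this is $\pm i_{\delta_1}\cdots i_{\delta_k}\tau_n$ in the notation of \cite{Y1}. The cocycle $i_\omega\tau_n$ is the pullback, under $a\mapsto(\sigma_t(a))_t$, of the cup product of $\tau_n$ with a cyclic cocycle on $C^\infty(\T^N)$. Cup products commute with the periodicity operator \cite[III.1]{Co}. Therefore the $i_\omega\tau_n$, suitably normalized, represent one class $i_\omega\ch_D\in\HP^*(\A)$, which vanishes exactly when some $i_\omega\tau_n$ is a cyclic coboundary.

\section{Estimates on the weight lattice}

Choose an orthonormal basis of $H$ whose $j$-th vector has weight $x_j\in\Z^N$ and is an eigenvector of $|D|$ with eigenvalue $\mu_j$. For $k\ge2$ put
\[
w(x)=\min_j\,j^{1/(k-1)}\br{x-x_j}^3\qquad(x\in\R^N).
\]
Then
\begin{equation}\label{eq:w}
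1\le w(x)\le w(y)\br{x-y}^3,\qquad w(x_j)\le j^{1/(k-1)}.
\end{equation}

\begin{lem}\label{lem:primitive}
Let $\omega$ be a real constant $k$-form on $\R^N$, $k\ge2$. There is an antisymmetric function $\alpha\colon(\Z^N)^k\to\R$ such that
\begin{equation}\label{eq:stokes}
\sum_{i=0}^k(-1)^i\alpha(y_0,\dots,\widehat{y_i},\dots,y_k)=\omega(y_1-y_0,\dots,y_k-y_0),
\end{equation}
and such that, for some constant $C$,
\begin{equation}\label{eq:alpha}
|\alpha(y_1,\dots,y_k)|\le Cw(x)R^{k+2}\qquad\text{whenever all }\br{y_i-x}\le R.
\end{equation}
\end{lem}

\begin{proof}
It suffices to find a smooth form $\beta$ with $d\beta=\omega$ and $|\beta|\le Cw$. Indeed, let $\alpha$ be $k!$ times the integral of $\beta$ over the affine simplex $[y_1,\dots,y_k]$. Then \eqref{eq:stokes} is Stokes' formula, and \eqref{eq:alpha} follows from \eqref{eq:w}. By linearity we may assume that $\omega$ is the volume form in $k$ of the coordinates. Projecting onto these coordinates both $x$ and the $x_j$ does not increase $w(x)$, so we may also assume that $N=k$.

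If $x\in\Z^k$ and $w(x)\le s$, then $x=x_j+y$ with $j\le s^{k-1}\br{y}^{-3(k-1)}$. Since $3(k-1)>k$, there are at most $Cs^{k-1}$ such points. For a line $\mathfrak l\subset\Z^k$ parallel to an axis, let $w(\mathfrak l)$ be the minimum of $w$ on $\mathfrak l$. At most $kCs^{k-1}$ lines have $w(\mathfrak l)\le s$. Hence any $M$ distinct lines satisfy $\sum w(\mathfrak l)\ge cM^{k/(k-1)}$, where $c>0$.

By the Loomis--Whitney inequality \cite{LW}, if $M$ is the number of lines meeting a finite set $E\subset\Z^k$, then $|E|^{k-1}\le M^k$. Thus
\[
|E|\le c^{-1}\sum_{\mathfrak l\cap E\ne\emptyset}w(\mathfrak l).
\]
Each point lies on only $k$ lines, so the infinite form of the marriage theorem \cite{Ha} applies. It assigns to each point a line through it, in such a way that $\mathfrak l$ receives at most $\lceil c^{-1}w(\mathfrak l)\rceil$ points.

Let $f_i$ be the indicator function of the union of the cubes $x+[0,1)^k$ for which $x$ is assigned to a line in the direction $\epsilon_i$. Then $\sum_if_i=1$. The functions $X_i(y)=\int_{-\infty}^0f_i(y+s\epsilon_i)\,ds$ satisfy $0\le X_i\le Cw$, and $\sum_i\partial_iX_i=1$ as distributions. By \eqref{eq:w}, both properties persist after convolution with a smooth compactly supported probability density. Contracting $\omega$ with the resulting vector field gives $\beta$.
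\end{proof}

\begin{lem}\label{lem:trace}
For $b\in\B$ we have $[F,b]=|D|^{-1/2}Q|D|^{-1/2}$ with $\norm{Q}\le\norm{[D,b]}$. Moreover, let $b_0,\dots,b_m\in\B$ be homogeneous of weights $g_i$, put $R=\prod\br{g_i}$, and consider either of the following cases:
\begin{enumerate}
\item $T$ is the product $b_0\cdots b_m$ with exactly $q\ge1$ of the factors $b_i$ replaced by $[F,b_i]$, and $K=|D|^{-q}$;
\item $T=b_0e^{-s_0D^2}[D,b_1]e^{-s_1D^2}\cdots[D,b_m]e^{-s_mD^2}$ with $s_i>0$ and $\sum s_i=1$, and $K=e^{-D^2}$.
\end{enumerate}
If $\Tr(wK)<\infty$, then
\[
\sum_{x\in\Z^N}w(x)\norm{TP_x}_1\le\Tr(wK)\,R^3\prod_i\norm{b_i}_D.
\]
\end{lem}

\begin{proof}
The first assertion is a standard estimate (cf.\ \cite{SWW}). The operator $F$ is the strong principal value of $\pi^{-1}\int_\R(D-it)^{-1}dt$, and
\[
[(D-it)^{-1},b]=-(D-it)^{-1}[D,b](D-it)^{-1}.
\]
The Cauchy--Schwarz inequality and $\int_\R(D^2+t^2)^{-1}dt=\pi|D|^{-1}$ give
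\[
|\langle[F,b]\xi,\xi'\rangle|\le\norm{[D,b]}\,\big\||D|^{-1/2}\xi\big\|\,\big\||D|^{-1/2}\xi'\big\|,
\]
which proves it.

Put $K(y)=\Tr(KP_y)$. In case (1), an element $b$ of weight $g$ therefore satisfies
\[
\norm{[F,b]P_y}_q\le\norm{[D,b]}K(y+g)^{1/2q}K(y)^{1/2q}.
\]
In case (2) we have $\|e^{-sD^2}P_y\|_{1/s}=K(y)^s$. In either case H\"older's inequality gives
\[
\norm{TP_x}_1\le\prod_i\norm{b_i}_D\cdot\prod_jK(x+v_j)^{t_j}\le\prod_i\norm{b_i}_D\cdot\sum_jt_jK(x+v_j).
\]
Here $t_j\ge0$, $\sum t_j=1$, and each $v_j$ is a sum of some of the $g_i$, so that $\br{v_j}\le R$. Finally, $\sum_xw(x)K(x+v)\le\br{v}^3\Tr(wK)$ by \eqref{eq:w}.
\end{proof}

For finite $Y\subset\Z^N$ put $P_Y=\sum_{x\in Y}P_x$ and $\B_Y=P_Y\B P_Y$. We shall prove identities over $\B_Y$, where all functions of the weight are bounded, and then let $Y$ grow. The limit is justified as follows. On homogeneous arguments $a_i$, each of our cochains is a finite sum of series
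\[
\sum_xc(x)\Tr(STP_x),
\]
possibly integrated over parameters. Here $S$ is $\gamma$ or $\gamma F$, the operator $T$ is as in Lemma \ref{lem:trace}, and $|c|\le Cw$. Replacing every $a_i$ by $P_Ya_iP_Y$ turns some terms into zero and leaves the others unchanged. The term of index $x$ is unchanged once $Y$ contains every $x+v$, where $v$ is a sum of some of the weights of the $a_i$. Thus Lemma \ref{lem:trace} allows dominated convergence. We call this argument \emph{truncation}.

\section{Contraction of the character}

We begin with a transgression formula of Chern--Simons type.

\begin{lem}\label{lem:transgression}
Let $(\Omega,d,\int)$ be any unital cycle of dimension $n$ and $V$ a vector space. Suppose that $\eta\in\Omega^0\otimes V$ satisfies $d\eta=0$ and $\eta^2=0$ in $\Omega\otimes\Lambda V$. Put $\nabla=d+[\eta,\cdot\,]$, with the graded commutator. For $k\ge1$ and $m=n+k$, define $\Lambda^kV$-valued cochains on $\Omega^0$ by
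\begin{align*}
\phi(a_0,\dots,a_m)&=\int a_0\nabla a_1\cdots\nabla a_m,\\
\psi(a_0,\dots,a_{m-1})&=-\frac1k\sum_{j=0}^{m-1}(-1)^j\int a_0\nabla a_1\cdots\nabla a_j\;\eta\;\nabla a_{j+1}\cdots\nabla a_{m-1}.
\end{align*}
Then $\psi$ is cyclic and $b\psi=\phi$. If $m\ge2$, then $\psi$ vanishes whenever one argument is the unit.
\end{lem}

\begin{proof}
We have $\nabla^2=0$, $\nabla\eta=0$ and $\int\circ\,\nabla=0$. As Hochschild cochains with values in $\Omega\otimes\Lambda V$, the map $\nabla$ is a cocycle and $\eta$ has coboundary $a\mapsto-[\eta,a]$. The Leibniz rule for cup products and the trace property give
\[
b\psi(a_0,\dots,a_m)=\frac1k\sum_{j=1}^m\int a_0\nabla a_1\cdots[\eta,a_j]\cdots\nabla a_m.
\]
Expand each $\nabla a$ as $da+[\eta,a]$. Only monomials with $n$ factors $da$ and $k$ factors $[\eta,a]$ contribute, and the sum counts each of them $k$ times. Hence $b\psi=\phi$.

Let $m\ge2$. Clearly $\psi$ vanishes if $a_i=1$ for some $i\ge1$. If $a_0=1$, the integrands of $\phi$ and $\psi$ are $\nabla$-exact, so both cochains vanish. Therefore
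\[
0=b\psi(1,a_0,\dots,a_{m-1})=\psi(a_0,\dots,a_{m-1})+(-1)^m\psi(a_{m-1},a_0,\dots,a_{m-2}),
\]
which says that $\psi$ is cyclic. For $m=1$ cyclicity is automatic.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $(\A,H,D)$ be an equivariant spectral triple, and let $\omega$ be a constant form of degree $k\ge2$. If $n$ has the parity of the triple and
\begin{equation}\label{eq:condition}
\sum_jj^{1/(k-1)}\mu_j^{-n-1}<\infty,
\end{equation}
then $i_\omega\tau_n$ is zero in $\HC^{n+k}(\A)$. For a $p$-summable triple this applies whenever $n+1\ge kp/(k-1)$. In particular $i_\omega\ch_D=0$ in $\HP^*(\A)$ for every finitely summable triple.
\end{thm}

\begin{proof}
We may assume that $\omega$ is real. By \eqref{eq:w} and \eqref{eq:condition}, $\Tr(w|D|^{-n-1})<\infty$. By Lemma \ref{lem:trace}, Connes's cycle of dimension $n$ is defined over $\B$.

Let $V$ have the basis $([x])_{x\in\Z^N}$. We regard the function $\alpha$ of Lemma \ref{lem:primitive} as a functional on $\Lambda^kV$. We do the same with $\omega$, through the map $V\to\C^N$, $[x]\mapsto x$. Let $V_0\subset V$ be spanned by the differences $[x]-[y]$. The space $\Lambda^kV_0$ is spanned by the elements
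\[
([y_1]-[y_0])\cdots([y_k]-[y_0])=\sum_{i=0}^k(-1)^i[y_0]\cdots\widehat{[y_i]}\cdots[y_k].
\]
Thus \eqref{eq:stokes} says that $\alpha=\omega$ on $\Lambda^kV_0$.

Apply Lemma \ref{lem:transgression} over $\B_Y$ with $\eta=\sum_{x\in Y}P_x\otimes[x]$. Since
\[
[\eta,a]=\sum_{x,y}P_xaP_y\otimes([x]-[y]),
\]
the cochain $\phi$ takes values in $\Lambda^kV_0$, and $\omega\circ\phi=i_\omega\tau_n$. Hence
\begin{equation}\label{eq:coboundary}
i_\omega\tau_n=\alpha\circ\phi=b(\alpha\circ\psi)\qquad\text{over }\B_Y.
\end{equation}

Let $a_0,\dots,a_{m-1}$ be homogeneous of weights $g_i$, and put $R=\prod\br{g_i}$. Inserting $\sum_xP_x$ at the right end, we see that $(\alpha\circ\psi)(a_0,\dots,a_{m-1})$ is a linear combination, with coefficients depending only on $n$ and $k$, of series
\[
\sum_x\alpha(x+v_1,\dots,x+v_k)\Tr(\gamma F\,d\zeta\,P_x).
\]
Here each $v_j$ is a sum of some of the $g_i$, and $\zeta$ is the product $a_0\cdots a_{m-1}$ with $n$ factors differentiated. So $d\zeta$ is a signed sum of $k$ products, each containing $n+1$ commutators with $F$.

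We use the same series to define $\alpha\circ\psi$ on homogeneous elements of $\A$. By \eqref{eq:alpha} and Lemma \ref{lem:trace} they converge absolutely, and
\[
|(\alpha\circ\psi)(a_0,\dots,a_{m-1})|\le C\Tr(w|D|^{-n-1})\prod_i\br{g_i}^{k+5}\norm{a_i}_D.
\]
Thus $\alpha\circ\psi$ extends to a continuous cochain on $\A$. By truncation and continuity, it is cyclic and satisfies \eqref{eq:coboundary} on $\A$.

Finally, if $\sum\mu_j^{-p}<\infty$, then $j\le C\mu_j^p$. The series \eqref{eq:condition} is then dominated by $C\sum\mu_j^{p/(k-1)-n-1}$, which converges for $n+1\ge kp/(k-1)$.
\end{proof}

\section{Preservation of the character under deformation}

Let $\A_I$ be the space $C^\infty(I,\A)$ with the product $(a*b)(t)=a(t)*_{t\theta}b(t)$. The next statement is the version for families of Neshveyev's argument \cite{Ne}.

\begin{prop}\label{prop:iso}
The maps $\ev_t^*\colon\HP^*(\A_{t\theta})\to\HP^*(\A_I)$ are isomorphisms, and $\Phi_\theta=(\ev_1^*)^{-1}\ev_0^*$ is the isomorphism $\HP^*(\A)\to\HP^*(\A_\theta)$ of \cite{Ne}.
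\end{prop}

\begin{proof}
Let $\R^N\ltimes\A$ be the space of $\A$-valued Schwartz functions with the product $\int f_1(u)\sigma_u(f_2(v-u))\,du$. Define the matrix $J$ by $Jg\cdot g'=\frac12\theta(g,g')$, and put
\[
\Theta(f)(v,t)=\sum_gf(v-tJg,t)_g.
\]
Each derivative in $t$ and each power of $v$ costs only a power of $\br{g}$, so $\Theta$ is continuous. Its inverse is obtained by changing the sign of $J$. If $f_1,f_2$ take values of weights $g,g'$, the substitution $u\mapsto u+tJg$ in the product of $\Theta f_1$ and $\Theta f_2$ produces the factor $e^{\pi it\theta(g,g')}$. Therefore $\Theta$ is an algebra isomorphism
\[
\R^N\ltimes\A_I\simeq C^\infty(I,\R^N\ltimes\A).
\]
Its fiber at $t$ is the isomorphism $\R^N\ltimes\A_{t\theta}\simeq\R^N\ltimes\A$ of \cite{Ne}. On the right hand side, all evaluation maps induce one and the same isomorphism in $\HP^*$, by smooth homotopy invariance. The assertions now follow from the Elliott--Natsume--Nest isomorphism $\HP^*(\mathcal C)\simeq\HP^{*+N}(\R^N\ltimes\mathcal C)$, which is natural for equivariant homomorphisms \cite{ENN}.
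\end{proof}

If $e^{-sD^2}$ is of trace class for all $s>0$, the JLO cocycle \cite{JLO} is defined on $\B$. Up to conventional factors, its component of degree $m$ is the integral of $\Tr(\gamma T)$ over the simplex of volume $1/m!$, with $T$ as in Lemma \ref{lem:trace}(2).

\begin{thm}\label{thm:invariance}
Let $(\A,H,D)$ be a $\T^N$-equivariant spectral triple of either parity, and let $\theta$ be a real skew-symmetric form on $\R^N$.
\begin{enumerate}
\item If the triple is finitely summable, then $\Phi_\theta(\ch_D)=\ch_D^\theta$ in $\HP^*(\A_\theta)$.
\item If $\Tr e^{-sD^2}<\infty$ for all $s>0$, then the JLO cocycles of $(\A,H,D)$ and $(\A_\theta,H,D)$ pull back to the same class in the entire cyclic cohomology of $\A_I$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $k=2$ in the definition of $w$. In case (1), choose $n$ satisfying \eqref{eq:condition}, and put $\phi=\tau_n$ and $K=|D|^{-n-1}$. In case (2), let $\phi$ be the JLO cocycle and $K=e^{-D^2}$. Then $\Tr(wK)<\infty$. In the second case this follows from $\sum_jje^{-\mu_j^2}\le(\sum_je^{-\mu_j^2/2})^2$.

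Apply Lemma \ref{lem:primitive} to $\omega=\theta$, and put $f(x)=\alpha(x,0)$. Taking one vertex to be $0$ in \eqref{eq:stokes}, we get
\[
\alpha(x,y)=\theta(x,y)+f(x)-f(y).
\]
Consider the homomorphisms $\rho_t\colon\A_I\to\B$ given by
\[
\rho_t(a)=e^{\pi itf}\,a(t)^{(t\theta)}\,e^{-\pi itf}.
\]
The unitary $e^{\pi itf}$ commutes with $D$ and $\gamma$. Hence $\rho_t^*\phi$ is the pullback under $\ev_t$ of the cocycle of $(\A_{t\theta},H,D)$, and it remains to show that $\rho_1^*\phi-\rho_0^*\phi$ is a coboundary.

If $a$ has weight $g$, then
\begin{align*}
\rho_t(a)P_y&=e^{\pi it\alpha(y+g,y)}a(t)P_y,\\
\partial_t\big(\rho_t(a)P_y\big)&=e^{\pi it\alpha(y+g,y)}\big(a'(t)+\pi i\,\alpha(y+g,y)a(t)\big)P_y.
\end{align*}
For homogeneous $a_0,\dots,a_m\in\A_I$ of weights $g_i$, define
\[
\chi_m(a_0,\dots,a_m)=\int_0^1\phi\Big(\iota_{\partial_t}\big(\rho_t(a_0)\otimes\dots\otimes\rho_t(a_m)\big)\Big)\,dt,
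\]
where every trace is understood as the series obtained by inserting $\sum_xP_x$ at its right end.

This is a sum of at most $2(m^2+1)$ integrated series of the form $\sum_xc(x,t)\Tr(STP_x)$. The operator $T$ is as in Lemma \ref{lem:trace}, and is built from the $a_i(t)$ with at most one of them differentiated in $t$. The coefficient $c$ is a phase, possibly multiplied by one factor $\pi i\,\alpha(x+v,x+v')$. So $|c(x,t)|\le Cw(x)R^4$ by \eqref{eq:alpha}, where $R=\prod\br{g_i}$ and $C$ does not depend on $m$. By Lemma \ref{lem:trace}, each series is at most $C\Tr(wK)\prod_i\nu(a_i)$ in absolute value, where
\[
\nu(a)=\sum_g\br{g}^7\sup_t\big(\norm{a_g(t)}_D+\norm{a_g'(t)}_D\big),
\]
and an adjoined unit is given $\nu(1)=1$. Thus $\chi_m$ extends continuously to $\A_I$.

In case (1), only $\chi_{n-1}$ and $\chi_{n+1}$ can be nonzero. In case (2), the integration over simplices of dimension $m\pm1$ gives
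\[
|\chi_m(a_0,\dots,a_m)|\le C\,\frac{(m+1)^3}{m!}\prod_i\nu(a_i),
\]
so $\chi$ is an entire cochain. Now evaluate \eqref{eq:homotopy}, for $\mathcal C=\B_Y$, on the smooth functions $t\mapsto P_Y\rho_t(a_i)P_Y$. Truncation and continuity yield $\rho_1^*\phi-\rho_0^*\phi=(b+B)\chi$ on $\A_I$.
\end{proof}

\begin{rmk}
For $N=2$ and even regular triples, (1) also holds for the isomorphism as constructed in \cite{Y1}. Indeed, it is shown there that $\ch^\theta_D$ corresponds to $\ch_D+\theta\,i_{\delta_1}i_{\delta_2}\ch_D$, and the second term is zero by Theorem \ref{thm:vanishing}. Pairing with $K_0$ recovers \cite[Theorem 3]{Y1}. In (2) we do not claim that the evaluation maps are isomorphisms in entire cyclic cohomology.
\end{rmk}

\section{Optimality of the summability conditions}

In this section all triples are even. Fix a sequence $1\le\lambda_1\le\lambda_2\le\cdots$ tending to infinity. Given nonempty finite sets $X_\ell$, $\ell\ge1$, and maps $h=(h_1,\dots,h_N)\colon X_\ell\to\Z^N$, put
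\[
H_\ell=\C^{X_\ell}\otimes\C^2,\qquad M_\ell=\sum_{i\le\ell}\dim H_i,\qquad\lambda(\ell)=\lambda_{M_\ell}.
\]
On $H_\ell$ we give $x\otimes\C^2$ the weight $h(x)$, and let
\[
\gamma=1\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad D=\lambda(\ell)\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $\A_\ell$ be the algebra of even operators on $H_\ell$, with unit $1_\ell$. Let $\A$ be the completion of $\bigoplus\A_\ell$ for the seminorms $\|\delta^\beta a\|_D$, where $\beta$ runs over the multi-indices. This gives an equivariant triple on $\bigoplus H_\ell$ with $\mu_j\ge\lambda_j$ for all $j$. It is regular, since $|D|$ is scalar on each block.

\begin{thm}\label{thm:degree}
Let $k\ge2$ and let $n$ be even. Suppose that
\[
\sum_j\lambda_j^{-n-1}<\infty,\qquad\sum_jj^{1/(k-1)}\lambda_j^{-n-1}=\infty.
\]
Then there is an even regular $\T^k$-equivariant spectral triple with $\mu_j\ge\lambda_j$ for which $i_{\delta_1}\cdots i_{\delta_k}\tau_n$ is nonzero in $\HC^{n+k}(\A)$. In particular, there is a $p$-summable example whenever $p\le n+1<kp/(k-1)$.
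\end{thm}

\begin{proof}
The last assertion follows from the first with $\lambda_j=j^{k/((k-1)(n+1))}$.

Put $r=k-1$, $L=2^\ell$ and $X_\ell=(\Z/8L)^r$, with coordinates represented in $(-4L,4L]$. Choose a $1$-Lipschitz function $s\colon\Z/8L\to\Z$ with $s(t)=t$ for $|t|\le2L$. Define
\[
h_i(x)=s(x_i)\quad(i\le r),\qquad h_k(x)=\max\big(0,\,L-\max_i|x_i|\big).
\]
Then $W_\ell=\sum_xh_k(x)\ge cL^k$ and $M_{\ell+1}\le CL^r$, so that
\begin{equation}\label{eq:diverge}
\sum_\ell W_\ell\,\lambda(\ell)^{-n-1}\ge c'\sum_\ell\sum_{M_\ell<j\le M_{\ell+1}}j^{1/r}\lambda_j^{-n-1}=\infty.
\end{equation}
Let $\omega$ be the volume form of $\R^k$. We shall show that a continuous primitive of $i_\omega\tau_n$ contradicts \eqref{eq:diverge}.

We first construct a test cycle. Let $\mathcal R=\C[u_1^{\pm1},\dots,u_r^{\pm1}]$, with the constant term functional $\tr$ and the derivations $\partial_iu^g=g_iu^g$. The fundamental cyclic cocycle and Hochschild cycle
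\begin{align*}
\varphi(f_0,\dots,f_r)&=\sum_{\varsigma\in S_r}\sgn(\varsigma)\tr(f_0\,\partial_{\varsigma(1)}f_1\cdots\partial_{\varsigma(r)}f_r),\\
\zeta_r&=\sum_{\varsigma\in S_r}\sgn(\varsigma)(u_1\cdots u_r)^{-1}\otimes u_{\varsigma(1)}\otimes\dots\otimes u_{\varsigma(r)}
\end{align*}
satisfy $\varphi(\zeta_r)=r!$. The Hochschild homology of $\mathcal R$ vanishes above degree $r$, so $\zeta_r$ extends to a $(b+B)$-cycle $\zeta=(\zeta_r,\zeta_{r+2},\dots)$.

Let $\mathcal E=\C1\oplus\C e$ act on $\C^2$ by $e=(1+\gamma)/2$, and let $\tau_n^{\mathcal E}$ be the characters of this two-dimensional Fredholm module. The sum of the shuffle and cyclic shuffle products is a map of $(b+B)$-complexes \cite[Theorem 4.3.8]{Lo}. Applied to $\zeta\otimes\ch(e)$, it gives a normalized cycle $z=(z_r,z_{r+2},\dots)$ over $\mathcal R\otimes\mathcal E$.

The component $z_{n+r}$ involves $\ch(e)$ only up to degree $n$. It is therefore a finite linear combination of tensors with entries $u^g$ or $u^ge$, \emph{at most $n+1$ of which are of the second kind}. The component $z_r$ is $\zeta_r$ with its first entry multiplied by $e$. In $\HP^*$, the cup product $\tau_n^{\mathcal E}\#\varphi$ is a nonzero multiple of $\tau_0^{\mathcal E}\#\varphi$, and $\tau_0^{\mathcal E}(e)=1$. Hence
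\[
c_0=(\tau_n^{\mathcal E}\#\varphi)(z_{n+r})\ne0.
\]

Next we write down a primitive on each block. Put $\nabla'=d+\sum_{i\le r}[h_i\otimes\epsilon_i,\cdot\,]$, and let $\int'$ be the coefficient of $\epsilon_1\cdots\epsilon_r$ in $\int$. These define a cycle of dimension $n+r$ over $\A_\ell$. Lemma \ref{lem:transgression}, applied to this cycle with $\eta=h_k\otimes\epsilon_k$ and with $1$ in place of $k$, shows that
\begin{equation}\label{eq:block}
\psi_\ell(a_0,\dots,a_{n+r})=\pm\sum_{j=0}^{n+r}\int'a_0\nabla'a_1\cdots\nabla'a_j\;h_k\;\nabla'a_{j+1}\cdots\nabla'a_{n+r}
\end{equation}
is a cyclic primitive of $i_\omega\tau_n$ on $\A_\ell$. It vanishes if an argument is $1_\ell$.

Let $u^g$ act on $\C^{X_\ell}$ by translation, so that $\mathcal R\otimes\mathcal E$ acts on $H_\ell$. Within distance $L$ of the support of $h_k$ we have $h_i(x)=x_i$ for $i\le r$, so there $\delta_i$ acts on translations as $\partial_i$. Also, the trace of $u^gh_ku^{g'}$ on $\C^{X_\ell}$ is $W_\ell\tr(u^{g+g'})$ for fixed $g,g'$ and large $\ell$. Thus, for large $\ell$, all the terms of \eqref{eq:block} take the same value on $z_{n+r}$, and
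\[
|\psi_\ell(z_{n+r})|=(n+k)|c_0|W_\ell.
\]

Now suppose that $i_\omega\tau_n=b\psi$ for a continuous cyclic cochain $\psi$ on $\A$. Define a unital homomorphism $\kappa_\ell$ from $\mathcal R\otimes\mathcal E$ to the unitization $\A_\ell^+$ by
\[
\kappa_\ell(u^g)=1+(u^g-1_\ell),\qquad\kappa_\ell(e)=e.
\]
The algebra $\A_\ell^+$ is finite dimensional and semisimple, and $z$ has no component in degree $0$. So $\kappa_\ell z$ is a boundary, and the cocycle $\psi-\psi_\ell$ vanishes on it. We obtain
\begin{equation}\label{eq:value}
|\psi(\kappa_\ell z_{n+r})|=(n+k)|c_0|W_\ell\qquad\text{for large }\ell.
\end{equation}

On the other hand, put $m=n+r$, and consider sequences $a_{i\ell}\in\A_\ell$, $0\le i\le m$, which are bounded in $\A$. We claim that $\sum_\ell|\psi(a_{0\ell},\dots,a_{m\ell})|<\infty$. Take independent random signs $\varepsilon_{i\ell}$ for $1\le i\le m$, and put $\varepsilon_{0\ell}=t_\ell\prod_{i\ge1}\varepsilon_{i\ell}$ with arbitrary $|t_\ell|=1$. For sums over any finite set of indices $\ell$,
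\[
\sum_\ell t_\ell\,\psi(a_{0\ell},\dots,a_{m\ell})=\mathbb E\,\psi\Big(\sum_\ell\varepsilon_{0\ell}a_{0\ell},\dots,\sum_\ell\varepsilon_{m\ell}a_{m\ell}\Big).
\]
The blocks are orthogonal, so the arguments on the right stay in a bounded subset of $\A$. This proves the claim.

The functions $h_i$ are $1$-Lipschitz and $u^g$ commutes with $D$. Hence, for fixed $g$, the sequences $u^g-1_\ell$ and $\lambda(\ell)^{-1}u^ge$ are bounded in $\A$. The claim and the form of $z_{n+r}$ give
\[
\sum_\ell\lambda(\ell)^{-n-1}|\psi(\kappa_\ell z_{n+r})|<\infty,
\]
which contradicts \eqref{eq:diverge} and \eqref{eq:value}.
\end{proof}

\begin{rmk}\label{rmk:one}
For $k=1$ no growth of the eigenvalues is enough. Assume that $\sum\lambda_j^{-1}<\infty$, and let $X_\ell$ consist of two points, of weights $0$ and $L_\ell\ge e^{\lambda(\ell)}$. Let $e_0,e_1\in\A_\ell$ be the projections onto the two even basis vectors. Suppose that $i_{\delta_1}\tau_n=b\psi$, and define $\psi_\ell$ by \eqref{eq:block} with $r=0$. Since $e_0$ and $e_1$ are conjugate, the cocycle $\psi-\psi_\ell$ has the same pairing with both. Hence
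\[
|\psi(e_1,\dots,e_1)-\psi(e_0,\dots,e_0)|=(n+1)L_\ell.
\]
Continuity bounds the left hand side by $C\lambda(\ell)^{n+1}$, which is impossible for large $\ell$. As $n$ was an arbitrary even integer, $i_{\delta_1}\ch_D\ne0$ in $\HP^1(\A)$.
\end{rmk}

To define $\ch_D$ one only needs the commutators $[F,a]$ to be summable. One might therefore hope that this suffices for Theorem \ref{thm:invariance}(1). Our last result shows that it does not, even in the presence of any bound on the eigenvalues short of finite summability.

\begin{thm}\label{thm:necessity}
Suppose that $\sum_j\lambda_j^{-p}=\infty$ for every $p>0$. Then there is an even regular $\T^2$-equivariant spectral triple with $\mu_j\ge\lambda_j$, whose algebra embeds continuously into the trace class operators, such that $\Phi_\theta(\ch_D)\ne\ch^\theta_D$ for every $\theta\ne0$.
\end{thm}

\begin{proof}
By the hypothesis, for every $\ell$ there are arbitrarily large $L$ with $\lambda_{9L}\le L^{1/\ell}$. Choose inductively such an $L=L_\ell\ge\max(\ell,M_{\ell-1})$. Let $X_\ell=\Z/4L$, and let $h$ run once around the boundary of the square $[0,L]^2$ in unit steps. Then $M_\ell\le9L$, so $\lambda(\ell)\le L^{1/\ell}$. In the completion which defines $\A$ we now also use the trace norms $\|\delta^\beta a\|_1$. For every $\theta$, the character is represented by $\tau_0(a)=\Tr(\gamma a)$.

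Suppose that $\Phi_\theta(\ch_D)=\ch_D^\theta$. Then $\ev_1^*\tau_0-\ev_0^*\tau_0=(b+B)\psi$ for an odd cochain $\psi=(\psi_1,\psi_3,\dots,\psi_m)$ on $\A_I$. The map $a\mapsto(a(t)^{(t\theta)})_t$ identifies the subalgebra $(\A_\ell)_I$ with $C^\infty(I,\A_\ell)$. On the latter there is the primitive
\[
\chi(a_0,a_1)=\int_0^1\Tr\big(\gamma\,a_0(t)a_1'(t)\big)\,dt.
\]
Since $\HP^1(C^\infty(I,\A_\ell))=0$, the cochains $\psi$ and $\chi$ agree on all odd periodic cycles over $(\A_\ell)_I$.

Let $e_{x,y}$ be the matrix units of the even part of $H_\ell$, regarded as constant elements of $(\A_\ell)_I$. In the unitization, the element $v=1+\sum_x(e_{x+1,x}-e_{x,x})$ has the inverse $1+\sum_x(e_{x,x+1}-e_{x,x})$. Its Chern character $\ch(v)=\sum_j(-1)^jj!\,(v^{-1}\otimes v)^{\otimes(j+1)}$ satisfies
\[
\chi(\ch(v))=\pi i\sum_x\theta\big(h(x+1),h(x)\big)=\pm2\pi i\,\theta(\epsilon_1,\epsilon_2)L^2.
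\]

Let $Q_x\in\A_\ell$ be the projection onto $x\otimes\C^2$. Define
\[
\Pi(a_0\otimes\dots\otimes a_j)=\sum_{x_0,\dots,x_j}Q_{x_0}a_0Q_{x_1}\otimes Q_{x_1}a_1Q_{x_2}\otimes\dots\otimes Q_{x_j}a_jQ_{x_0},
\]
and put $\Pi(1\otimes y)=1\otimes\Pi(y)$ for the adjoined unit. The map $\Pi$ commutes with the face maps and the cyclic permutations, hence with $b$ and $B$. Moreover $\chi\circ\Pi=\chi$. It follows that
\[
|\psi(\Pi\ch(v))|=2\pi|\theta(\epsilon_1,\epsilon_2)|L^2.
\]

In degree $j$, the cycle $\Pi\ch(v)$ is a sum over closed paths in $X_\ell$ whose steps have length at most one. It therefore has at most $C_jL$ terms, with coefficients bounded independently of $\ell$. Apart from the unit, their entries are matrix units $e_{x,y}$ with $|h(x)-h(y)|\le1$. Every continuous seminorm of $\A_I$ is $O(\lambda(\ell))$ on these entries. We conclude that
\[
2\pi|\theta(\epsilon_1,\epsilon_2)|L_\ell^2\le CL_\ell\,\lambda(\ell)^{m+1}\le CL_\ell^{1+(m+1)/\ell},
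\]
with $C$ independent of $\ell$. Letting $\ell\to\infty$ gives $\theta=0$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:necessity} applies, for example, to $\lambda_j=1+\log j$. The resulting triple satisfies the hypothesis of Theorem \ref{thm:invariance}(2). Thus its character is preserved in the entire cyclic cohomology of $\A_I$, but not in the periodic one. We have proved the converse statements of this section only for even triples.
\end{rmk}

\end{document}
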